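# The Complexity of Fréchet Decomposition: Two Base Curves versus Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we classify the approximability of the Fréchet decomposition problem by the number of base curves. The problem was introduced by Driemel, Höckendorff, Psarros and Sohler as a Fréchet analogue of principal component analysis. It asks for $k$ base curves of length $l$ whose scaled and warped sums best explain a set of time series. For unrestricted base curves, approximation algorithms were known only for $k=1$. Let $N$ be the bit size of the input. For $k=2$ we give a $(1+\varepsilon)$-approximation in time $f(l,\varepsilon)N^{O(1)}$, and we show that the dependence on $l$ cannot be polynomial unless P = NP. For every $k\ge3$ we show that even approximation within a factor of $2^{N^{0.99}}$ is W[1]-hard with respect to $l$. We also give a $(1+\varepsilon)$-approximation in time $f(k,l,\varepsilon)N^{O(kl)}$ for all $k$. Under the exponential time hypothesis, its exponent is optimal up to a constant factor for every fixed $k\ge5$, and up to a factor of $\log l$ for $k\in\{3,4\}$.

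## 1 Introduction

Principal component analysis explains a collection of signals as linear combinations of a few components. When the signals are time series, a component may be delayed or stretched differently in each of them, and linear combinations do not capture this. Driemel, Höckendorff, Psarros and Sohler [8] therefore proposed to warp each component individually before summing. Given a set $P$ of $n$ time series of complexity $m$, their *Fréchet decomposition problem* asks for a set $B$ of $k$ base curves of complexity $l$ that minimizes
$$\sum_{x\in P} d_F(x,\mathrm{span}_F(B)).$$
Here $d_F$ is the discrete Fréchet distance and $\mathrm{span}_F(B)$ is the set of weighted sums of warped base curves.

For $k=1$ they obtain a $30$-approximation in polynomial time, and a $(1+\varepsilon)$-approximation in time $\tilde O(n^2+nm)$ when $l$ and $\varepsilon$ are constants. For $k\ge2$, where a signal is actually split into several components, their algorithm requires a given finite list of candidate curves.

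One would expect a fast approximation scheme for every constant $k$ and $l$, because such schemes exist for both problems that Fréchet decomposition combines, namely subspace approximation and clustering under the Fréchet distance. We show that an approximation scheme with a fixed exponent exists for two base curves and, under standard assumptions, does not exist for three.

### 1.1 Related work

Clustering of time series with centers of bounded complexity was introduced by Driemel, Krivošija and Sohler [10]. Under the discrete Fréchet distance, the $(k,l)$-median problem has near-linear time approximation schemes [7, 9, 17]. Buchin, Driemel and Struijs [3] proved that computing a single median curve exactly is hard. Without warping, a $k$-dimensional subspace that minimizes the sum of Euclidean distances can be $(1+\varepsilon)$-approximated in linear time for fixed $k$ and $\varepsilon$ [18].

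A Fréchet span is a union of subspaces, which relates our problem to projective clustering. Har-Peled [14] used points at exponentially separated scales to show that covering by two slabs admits no small coreset. Our clause gadget uses the same trade-off between scales. Small coresets do exist for polynomially bounded integer coordinates [11, 19]. From Varadarajan and Xiao [19] we take the idea of deriving sensitivity bounds from a covering statement by peeling. We make no assumption on the range of the input values.

To our knowledge, [8] is the only previous work with provable guarantees for Fréchet decomposition, and it contains no hardness result.

### 1.2 Results & High Level Approach

Let $N$ be the bit size of the input. Throughout, $f$ denotes a computable function. We obtain

- for $k=2$, a randomized $(1+\varepsilon)$-approximation in time $f(l,\varepsilon)N^{O(1)}$ (Theorem 13), and NP-hardness of approximation when $l$ is part of the input (Theorem 14),
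- for every $k\ge3$, W[1]-hardness of approximation with respect to $l$, with lower bounds on the exponent under the exponential time hypothesis (ETH) (Theorem 23), and
- for every $k$, a deterministic $(1+\varepsilon)$-approximation in time $f(k,l,\varepsilon)N^{O(kl)}$ (Theorem 8).

Together with [8], this gives the following approximation factors. "None" means that the factor $2^{N^{1-\zeta}}$ is out of reach for every fixed $\zeta>0$, assuming P ≠ NP in the second row and FPT ≠ W[1] in the third.

| | time $\mathrm{poly}(N,l)$ | time $f(l)N^{O(1)}$ | time $f(l)N^{O(l)}$ |
|---|---|---|---|
| $k=1$ | $30$ [8] | $1+\varepsilon$ [8] | $1+\varepsilon$ [8] |
| $k=2$ | none | $1+\varepsilon$ | $1+\varepsilon$ |
| fixed $k\ge3$ | none | none | $1+\varepsilon$ |

In Section 4 we describe an exhaustive search based on real algebraic geometry. In Section 5 we show that for $k=2$ it suffices to run this search on samples of polylogarithmic size. We first guess one of polynomially many regions that contains a near-optimal solution. Within the region, we prove that any sufficiently large constant number of input curves includes one that is explained well whenever the others are (Lemma 11). The proof takes two combinations of the base curves, each of which explains some of the inputs, and pairs the first curve of one with the second curve of the other.

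In Section 6 we prove the lower bound for $k\ge3$. The input forces all base curves to be almost the same staircase, with one tiny extra step on each stair. The logarithms of the tiny steps serve as variables. If the weights sum to zero, the staircases cancel, and a tiny step is visible only when the curves take it at different times. An input curve can therefore inspect a few variables and ignore the rest. With $k$ curves it can use $k-1$ independent magnifications, which allows us to encode a disjunction of $k-1$ inequalities. The resulting instances have $m=O(kl)$, and their entries have polynomially many bits. We claim no such lower bound for polynomially bounded integers.

## 2 Preliminaries

We follow the notation of [8]. A time series, or curve, of *complexity* $m$ is a vector $x\in\mathbb R^m$. Its *steps* are the differences $x_{i+1}-x_i$. We write $\mathrm{lin}(\cdot)$ for the linear span.

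**Definition 1 (traversal).** A *traversal matrix* $M\in\mathcal M^t_l$ is a $t\times l$ matrix such that $My$ repeats every entry of $y$ one or more times, keeping their order. We call $My$ an *expansion* of $y$. A *traversal* of several curves consists of one traversal matrix per curve, all with the same number of rows. We call the rows *times*.

The discrete Fréchet distance is $d_F(x,y)=\min\|Mx-M'y\|_\infty$, where the minimum is over all traversals.

**Definition 2 (Fréchet span).** For $B=(b_1,\dots,b_k)\in(\mathbb R^l)^k$, the set $\mathrm{span}_F(B)$ consists of all curves $\sum_j w_jM_jb_j$ with $w\in\mathbb R^k$. We abbreviate
$$d(x,B):=d_F(x,\mathrm{span}_F(B))=\min_{w,\,M_0,\dots,M_k}\Big\|M_0x-\sum_{j=1}^k w_jM_jb_j\Big\|_\infty .$$

**Observation 3.** Let $L=k(l-1)+1$. Every curve in $\mathrm{span}_F(B)$ is an expansion of a curve of complexity at most $L$. Scaling a base curve by a nonzero factor does not change the span. We have $|d(x,B)-d(x',B)|\le d_F(x,x')$. For every $\theta$, the set $\{B: d(x,B)<\theta\}$ is open.

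By scaling, it makes no difference whether $B$ may contain equal curves. For a curve $x$, let $\tilde x\in\mathbb R^L$ minimize $\Delta_x:=d_F(x,\tilde x)$. This *minimum-error simplification* is computable in polynomial time [2]. Observation 3 gives
$$\Delta_x\le d(x,B),\qquad d(x,B)\le\Delta_x+d(\tilde x,B),\qquad d(\tilde x,B)\le2d(x,B).\tag{1}$$

**Real algebraic geometry.** By Tarski's theorem, every first-order formula over the reals has a computable quantifier-free equivalent. A fixed formula can therefore be evaluated in polynomial time, and it defines a set system of bounded VC dimension. We also use the following consequences of the algorithms of Basu, Pollack and Roy for sample points and quantifier elimination.

**Theorem 4 ([1]).** Consider $s$ nonzero polynomials of degree at most $d$ in $\nu$ variables, with rational coefficients of bit size at most $\beta$.

(a) In time $f(\nu,d)s^{O(\nu)}\beta^{O(1)}$ one can compute, for every realizable sign vector in $\{-1,+1\}^s$, a rational point of bit size at most $f(\nu,d)\beta$ that realizes it.

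(b) Project a set defined by a Boolean combination of sign conditions on these polynomials onto one coordinate. Every nonzero boundary point of the projection has absolute value at least $2^{-f(\nu,d)\beta}$.

**Theorem 5 (sensitivity sampling [12, 13]).** Let $\varphi_x:\Omega\to\mathbb R_{\ge0}$ for $x\in P$, and let $\varphi=\sum_x\varphi_x$. Suppose that $\varphi_x\le s_x\varphi$ on $\Omega$ for numbers $s_x>0$ with sum at most $T$, where $T\ge2$. Let $d$ bound the VC dimension of the sets $\{x:\varphi_x(B)/s_x\ge r\}$ with $B\in\Omega$ and $r\ge0$. Draw $O(\varepsilon^{-2}dT\log T)$ elements with probabilities proportional to $s_x$. With probability at least $2/3$, a positively weighted sum of the sampled functions lies within $(1\pm\varepsilon)\varphi$ on all of $\Omega$.

## 3 Problem statement

**Problem 1 (Fréchet Decomposition [8]).** Given a set $P\subset\mathbb Q^m$ of $n$ time series and integers $k,l\ge1$, find $B\in(\mathbb R^l)^k$ that minimizes $\mathrm{cost}(P,B)=\sum_{x\in P}d(x,B)$.

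Let $\mathrm{opt}$ be the infimum of the cost. An $\alpha$-approximation algorithm must return a solution of cost at most $\alpha\cdot\mathrm{opt}$ whenever $\mathrm{opt}>0$. If $\mathrm{opt}=0$, our algorithms return a solution of cost at most $2^{-N}$. Running times count bit operations.

Repeating the last entry of a curve changes no distance, so we allow input curves of different complexities. The curve $(1,-1,1,-1,\dots)$ of complexity $L+1$ has distance exactly $1$ from every span. Adding it to the input makes $\mathrm{opt}$ positive.

## 4 $(1+\varepsilon)$-approximation by exhaustive search

In this section and the next, $\varepsilon$ is sufficiently small, and *bounded* means at most $f(k,l,\varepsilon)$. *Polynomial* means at most $f(k,l,\varepsilon)N^{O(1)}$, with an absolute constant in the exponent. Missing proofs of this section are in Appendix A.

We begin with the rounding and profile technique of [7].

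**Lemma 6.** In polynomial time, we can replace each $x\in P$ by a curve with a bounded number of distinct values, changing every $d(x,B)$ by a factor within $1\pm\varepsilon$. Afterwards, $d(x,B)<\theta$ is expressed by a quantifier-free formula of bounded size in $B$, $\theta$ and the distinct values of $x$. The formula is computable in polynomial time.

From now on $P$ is rounded in this way. The infimum of $\{\theta:\exists B\ \forall x\in P:\ d(x,B)<\theta\}$ lies between $\mathrm{opt}/n$ and $\mathrm{opt}$. By Theorem 4(b), $\mathrm{opt}$ is either zero or at least $2^{-\beta}$ for a polynomial $\beta$. Since also $\mathrm{opt}\le\sum_x\|x\|_\infty$, a geometric sequence of polynomially many *budgets* contains a *good* budget $\Delta$. This means that $\mathrm{opt}<\Delta\le(1+\varepsilon)\mathrm{opt}$, or that $\mathrm{opt}=0<\Delta\le2^{-N-2}$.

For a budget $\Delta$, define
$$\varphi_x(B)=\min\{d(x,B),2\Delta\}+\varepsilon\Delta/n,\qquad \varphi=\sum_{x\in P}\varphi_x .$$
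If $\varphi(B)<2\Delta$, then $\mathrm{cost}(P,B)\le\varphi(B)$. If $\Delta$ is good, then some $B$ has $\varphi(B)\le(1+\varepsilon)\Delta$.

**Lemma 7.** Let $S\subseteq P$, and let $\Omega\subseteq\mathbb R^{kl}$ be an open polyhedron with a bounded number of facets and polynomial bit size. In time $(|S|\log 2n)^{O(kl)}$ times a polynomial, we can compute a list $\mathrm{Cand}(S,\Delta,\Omega)\subset\Omega$ of rational solutions of polynomial bit size with the following property. For every $B\in\Omega$, the list contains a $B'$ with $\varphi_x(B')\le(1+\varepsilon)\varphi_x(B)$ for all $x\in S$.

*Proof.* Consider the thresholds $\theta_i=((1+\varepsilon)^i-1)\varepsilon\Delta/n$, up to the first one that exceeds $2\Delta$. Apply Theorem 4(a) to the facets of $\Omega$ and to the nonzero polynomials in the formulas for $d(x,\cdot)<\theta_i$, where $x\in S$. Keep the points that lie in $\Omega$.

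Given $B\in\Omega$, consider the solutions in $\Omega$ that satisfy every condition $d(x,\cdot)<\theta_i$ satisfied by $B$. They form a nonempty open set, which contains a point where none of the polynomials vanishes. The listed point with the same sign vector has the required property. ∎

**Theorem 8.** For all $k$ and $l$, a $(1+\varepsilon)$-approximation for the Fréchet decomposition problem can be computed deterministically in time $f(k,l,\varepsilon)N^{O(kl)}$.

*Proof.* Compute $\mathrm{Cand}(P,\Delta,\mathbb R^{kl})$ for all budgets and return the cheapest solution. Each distance $d(x,B)$ is evaluated by a bounded number of linear programs (see Appendix A). A good budget yields a solution of cost at most $(1+\varepsilon)^2\Delta$. Rescaling $\varepsilon$ completes the proof. ∎

## 5 $(1+\varepsilon)$-approximation for finding two base curves $(k=2)$

Write $B=(a,b)$, so that $L=2l-1$. Algorithm 1 runs the search of Lemma 7 on small samples. Missing proofs of this section are in Appendix B.

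**Algorithm 1** `TwoCurves`$(P,l,\varepsilon)$

1. Round $P$ by Lemma 6 and set $\mathcal C\gets\emptyset$.
2. **for each** budget $\Delta$ and each region $\Omega$ from Lemma 10:
   - Compute $(s_x)_{x\in P}$ by Lemma 12. If this fails, go to the next pair.
   - Draw a sample $S$ as in Theorem 5.
   - Set $\mathcal C\gets\mathcal C\cup\mathrm{Cand}(S,\Delta,\Omega)$.
3. **return** a solution $B\in\mathcal C$ that minimizes $\mathrm{cost}(P,B)$.

For the analysis we pass to Euclidean geometry. Let $X_x\in\mathbb R^{L^2}$ repeat each entry of $\tilde x$ exactly $L$ times. With $\mathrm{dist}$ denoting Euclidean distance, define
$$F(X,B)=\min_{M,M'\in\mathcal M^{L^2}_l}\mathrm{dist}\big(X,\mathrm{lin}(Ma,M'b)\big).$$
A traversal of $\tilde x,a,b$ without repeated rows uses each entry of $\tilde x$ at most $L$ times. By repeating rows, it can be made to use each entry exactly $L$ times. Hence
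$$d(\tilde x,B)\le F(X_x,B)\le L\cdot d(\tilde x,B).\tag{2}$$

**Definition 9 (stable set).** For a set $\mathcal X\subset\mathbb R^{L^2}$, let $\mathcal G$ be the family of seminorms
$$g(z)=\mathrm{dist}\big(Mz,\mathrm{lin}(X,X')\big),\qquad M\in\mathcal M^{L^2}_l,\quad X,X'\in\mathcal X\cup\{0\}.$$
A set $\Omega$ of pairs of nonzero curves is *stable for* $\mathcal X$ if $g(a)\le3g(a')$ and $g(b)\le3g(b')$ for all $g\in\mathcal G$ and all $(a,b),(a',b')\in\Omega$. By default, $\mathcal X=\{X_x:x\in P\}$.

Each of these seminorms can be small in only two directions. This lets us locate a stable region with a number of guesses whose exponent does not depend on $l$.

**Lemma 10.** In polynomial time, we can list polynomially many open parallelepipeds in $\mathbb R^{2l}$ with the following property. If $\Delta$ is good, one of them is stable and contains a solution $B^*$ with $\varphi(B^*)\le(1+\varepsilon)^2\Delta$.

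The next lemma is the main step, and it relies on $k=2$.

**Lemma 11.** There are computable numbers $H=H(l)$ and $C=C(l)\ge1$ with the following property. Let $\Omega$ be stable for $X_1,\dots,X_H$, and let $\theta>0$. Then some index $i$ is *dominated*: every $B\in\Omega$ with $F(X_j,B)\le\theta$ for all $j\ne i$ satisfies $F(X_i,B)\le C\theta$.

*Proof.* By Ramsey's theorem, choose $H$ so that every coloring of the pairs of $[H]$ with $|\mathcal M_l^{L^2}|^4$ colors has a monochromatic set of size $11$.

A counterexample for $C$ consists of $\theta$, vectors $X_1,\dots,X_H$ and a stable set of solutions $B_i=(a_i,b_i)$ such that $F(X_i,B_i)>C\theta$ and $F(X_j,B_i)\le\theta$ for $j\neq i$. Its existence is a first-order statement. If a valid $C$ exists, we can therefore compute one.

Suppose there is a sequence of counterexamples with $C\to\infty$. Along this sequence, we write $u\lesssim v$ for $u=O(v)$, $u\asymp v$ for $u=\Theta(v)$, and $u\ll v$ for $u/v\to0$. Let $\angle(y,z)$ be the sine of the angle between the lines spanned by $y$ and $z$. This is a metric on lines.

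*Fixing the traversals.* Color the pair $i<j$ by the matrices that attain $F(X_i,B_j)$ and $F(X_j,B_i)$. Keep $11$ monochromatic indices and renumber them. Put $x_j=X_j/\|X_j\|_2$ and $\tau_j=\theta/\|X_j\|_2$.

For $\diamond\in\{-,+\}$ we obtain unit vectors $p_i^\diamond$ and $q_i^\diamond$, which are normalized expansions of $a_i$ and $b_i$ by matrices that do not depend on $i$. The spaces $V_i^\diamond=\mathrm{lin}(p_i^\diamond,q_i^\diamond)$ satisfy
$$\mathrm{dist}(x_j,V_i^-)\le\tau_j\ \text{ for }j<i,\qquad \mathrm{dist}(x_j,V_i^+)\le\tau_j\ \text{ for }j>i.$$
Any expansion of $a_i$ may be combined with any expansion of $b_i$. Hence, for all four choices of signs,
$$\mathrm{dist}\big(x_i,\mathrm{lin}(p_i^{\diamond},q_i^{\diamond'})\big)\gg\tau_i.\tag{3}$$
Let $\sigma_j^\diamond=\angle(x_j,p_j^\diamond)$ and $r_j^\diamond=\tau_j/\sigma_j^\diamond$. By (3) we have $r_j^\diamond\ll1$. By stability, $\angle(x_j,p_i^\diamond)\asymp\sigma_j^\diamond$ for every $i$.

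*Monotonicity.* Fix $p=p_i^\diamond$, and let a bar denote orthogonal projection onto $p^\perp$. Computing the volume spanned by $x_j,x_{j'},p$ in two ways gives
$$\angle(\bar x_j,\bar x_{j'})=\frac{\angle(x_j,x_{j'})\cdot\mathrm{dist}(p,\mathrm{lin}(x_j,x_{j'}))}{\angle(x_j,p)\,\angle(x_{j'},p)}.$$
By stability, this quantity is independent of $i$ up to a constant factor.

If $V_i^\diamond$ is within $\tau_j$ of some $x_j$, it is two-dimensional, because $r_j^\diamond\ll1$. In that case every $j$ satisfies
$$\mathrm{dist}(x_j,V_i^\diamond)=\angle(x_j,p)\,\angle(\bar x_j,\bar q_i^\diamond).$$
Applying this to $V_{11}^-$ and $V_1^+$, we conclude that, for the projection along any $p_i^\diamond$,
$$\angle(\bar x_j,\bar x_{j'})\lesssim r_j^\diamond+r_{j'}^\diamond\qquad\text{for } 1<j,j'<11.\tag{4}$$

Discard the indices $1$ and $11$. Since $V_j^-$ is within $\tau_{j-1}$ of $x_{j-1}$, inequality (4) gives $\mathrm{dist}(x_j,V_j^-)\lesssim\sigma_j^-(r_{j-1}^-+r_j^-)$. Comparing with (3), and arguing symmetrically for $+$, we obtain for consecutive indices
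$$r_{j+1}^-\ll r_j^-,\qquad r_j^+\ll r_{j+1}^+.\tag{5}$$
The same holds with $q$ in place of $p$.

By (5), the ratio $\sigma_j^+/\sigma_j^-=r_j^-/r_j^+$ drops by a factor tending to infinity from each index to the next. Pass to a subsequence on which its value at the middle index converges in $[0,\infty]$. Then the ratio tends to $0$ on the last four indices or to $\infty$ on the first four. Reversing the order of the indices exchanges $+$ and $-$. We may therefore assume that $\sigma_j^+\ll\sigma_j^-$ on four consecutive indices, which we rename $1,2,3,4$. Write $\sigma_j=\sigma_j^+$ and $r_j=r_j^+$.

By the triangle inequality, $\sigma_j^-\asymp\angle(p_1^-,p_1^+)$ for all four indices. So (5) gives $\tau_{j+1}\ll\tau_j$ and $\sigma_{j+1}\ll\sigma_j\ll1$. In particular, $\angle(x_1,x_2)\asymp\sigma_1$.

Let $\kappa_j=\angle(x_j,q_j^-)$. The version of (5) for $q$ states that $\tau_2/\kappa_2\ll\tau_1/\kappa_1$. Together with $r_1\ll r_2$, this gives $\kappa_2/\sigma_2\gg\kappa_1/\sigma_1$. We also have $\kappa_2/\sigma_2\gg\kappa_2/\sigma_1$, and $\kappa_1+\kappa_2\gtrsim\angle(x_1,x_2)\asymp\sigma_1$. Hence $\kappa_2\gg\sigma_2$.

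*Mixing the two traversals.* Let $p=p_4^+$, $q=q_4^-$ and $V=V_4^-$. From $\kappa_2\gg\sigma_2$ we get $\angle(p,q)\gg\sigma_2$. Let $e$ be the normalized projection of $x_2$ onto $p^\perp$. By (4) and $r_2\ll r_3\ll r_4$,
$$x_j=\alpha_jp+\beta_je+O(\tau_j)\qquad\text{for }j=2,3,4,$$
where $|\alpha_j|\asymp1$, $|\beta_j|\lesssim\sigma_j$ and $|\beta_2|\asymp\sigma_2$.

Both $x_2$ and $x_3$ are within $O(\tau_2)$ of $V$. The combination $\alpha_3x_2-\alpha_2x_3$ shows that $\mathrm{dist}(e,V)\lesssim r_2$, and then $\mathrm{dist}(p,V)\lesssim\tau_2$. The projections of $p$ and $e$ onto $V$ thus form an almost orthonormal basis of $V$. Since $q\in V$, we can write
$$q=\lambda p+\mu e+O(\tau_2+|\mu|r_2).$$
As $\angle(p,q)\gg\sigma_2\gg\tau_2$, we have $|\mu|\gtrsim\sigma_2$. It follows that $\mathrm{dist}(e,\mathrm{lin}(p,q))\lesssim r_2$, and so
$$\mathrm{dist}(x_4,\mathrm{lin}(p,q))\lesssim\sigma_4r_2+\tau_4\lesssim\tau_4.$$
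This contradicts (3). ∎

Applying Lemma 11 to many almost disjoint tuples gives sensitivity bounds.

**Lemma 12.** There is a polynomial-time procedure that, given $\Delta$ and a region $\Omega$ from Lemma 10, either fails or returns positive numbers $s_x$ with $\sum_xs_x\le f(l,\varepsilon)\log^2 2n$. If $\Delta$ is good and $\Omega$ is stable, it does not fail, and $\varphi_x\le s_x\varphi$ on $\Omega$.

**Theorem 13.** For $k=2$, a $(1+\varepsilon)$-approximation for the Fréchet decomposition problem can be computed in time $f(l,\varepsilon)N^{O(1)}$, with success probability at least $2/3$.

*Proof.* Consider the iteration of Algorithm 1 with a good budget and the stable region that contains $B^*$. By Lemma 6, the VC dimension in Theorem 5 is bounded. With probability at least $2/3$, the sample approximates $\varphi$ on $\Omega$. Lemma 7 then provides a candidate $B'\in\Omega$ with
$$\varphi(B')\le\frac{(1+\varepsilon)^2}{1-\varepsilon}\,\varphi(B^*)\le(1+O(\varepsilon))\Delta<2\Delta .$$
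Thus $\mathrm{cost}(P,B')\le(1+O(\varepsilon))\Delta$, and we rescale $\varepsilon$.

There are polynomially many iterations, and every sample has size at most $f(l,\varepsilon)\log^3 2n$. The running time follows from $(\log 2n)^{O(l)}\le f(l)\,n$. ∎

For $k=1$, a constant factor can be achieved in time polynomial in $l$ [8]. For $k=2$ this is impossible unless P = NP.

**Theorem 14.** Let $k=2$ and let $l$ be part of the input. There is a constant $\delta>0$ such that it is NP-hard to distinguish $\mathrm{opt}=0$ from $\mathrm{opt}\ge\delta$, even for two input curves with integer entries of magnitude $O(m)$. Consequently, approximation within $2^{N^{1-\zeta}}$ is NP-hard for every fixed $\zeta>0$.

## 6 Hardness of finding three or more base curves $(k\ge3)$

Fix $k\ge3$. Missing proofs of this section are in Appendix C.

### 6.1 Difference formulas and tests

A *difference formula* consists of the following data.

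- Variables $\xi_1,\dots,\xi_r$ and an integer $Q\ge2$.
- A set $A$ of ordered pairs of variables, called *arcs*, that contains $(1,u)$ and $(u,1)$ for every $u\ne1$.
- A set of clauses. Each is a disjunction of $k-1$ literals $\xi_u-\xi_v\ge\theta$, where $(u,v)\in A$ and $\theta$ is an integer with $|\theta|\le Q$.

The formula is a *yes-instance* if it has a satisfying assignment in $\{0,\dots,Q\}^r$. It is a *no-instance* if it has no real satisfying assignment even after every $\theta$ is replaced by $\theta-1$.

We obtain hard formulas from binary constraint satisfaction (2-CSP) by a standard encoding with Sidon sets. See [6] for related hardness results on temporal constraints.

**Lemma 15.** Consider a 2-CSP instance with $r'$ variables, $E$ constraints and no isolated variable. In polynomial time, we can construct a difference formula with polynomially bounded $Q$ that is a yes-instance if the 2-CSP is satisfiable and a no-instance otherwise. It has $O(E)$ arcs. For $k\ge5$, $O(r')$ arcs suffice.

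For the rest of the section, $\|\cdot\|$ is the largest absolute value of an entry. The symbols $O(\cdot)$, $\lesssim$ and $\asymp$ hide computable factors that depend only on $k$ and $l$.

We will need several curves to be explained by one common traversal.

**Definition 16 (test).** A *test* is a matrix $Z$ with $O(1)$ rows and at most $k$ columns, together with a *tolerance* $\tau_q>0$ for each column $q$. A solution $B$ *passes with slack* $\alpha$ if there are a traversal $(M_0,\dots,M_k)$ and a matrix $W$ such that, for every $q$, column $q$ of
$$(M_1b_1\mid\dots\mid M_kb_k)\,W-M_0Z$$
has norm at most $\alpha\tau_q$.

**Lemma 17.** For every test we can construct $O(1)$ curves with the following properties. If $B$ passes with slack $\alpha$, each curve $x$ has $d(x,B)\lesssim\alpha$. If each curve has $d(x,B)\le\alpha$, then $B$ passes with slack $O(\alpha)$.

*Proof.* Let $K=O(1)$ be the number of traversals without repeated rows, and let $Z_q$ denote the columns of $Z$. Take the curves $\sum_q\lambda^{q-1}Z_q/\tau_q$ for $\lambda=1,\dots,kK$. The first claim follows by linearity. For the second, some $k$ of these curves have the same optimal traversal. Inverting a Vandermonde matrix expresses each $Z_q/\tau_q$ as a combination of them with coefficients $O(1)$. ∎

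### 6.2 The construction

The intended base curves are close to the staircase $(1,1+t_1,2,2+t_2,\dots,h,h+t_h)$, where the $t_s$ are tiny. We call $s\in[h]$ a *slot* and set $l=2h$.

**Layout.** Slots $1,\dots,r$ represent the variables. They are followed by $3k-4$ *layers* in the order
$$R_0,\ R_1,\quad D_2^+,D_1^-,R_2,\quad D_3^+,D_2^-,R_3,\quad\dots,\quad D_{k-1}^+,D_{k-2}^-,R_{k-1},$$
and then by a final slot $h$. Each layer contains one *block* of three consecutive slots for every arc. Thus $l$ is at most an absolute constant times $k|A|$, and $h>k+1$.

The layers $R_q$ and $D_q^\pm$ have *index* $q$. Blocks in $R_q$ with $q\ge1$ will measure literals, blocks in $R_0$ will bound the variables, and blocks in $D_q^\pm$ are dummies. The order of the layers has two properties.

- **(O1)** For each $p\in[k-1]$, the layers $D_1^-,\dots,D_{p-1}^-,R_p,D_{p+1}^+,\dots,D_{k-1}^+$ appear in this order.
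- **(O2)** Every subsequence of layers with indices $1,\dots,k-1$ contains some $R_q$.

To see (O2), note that a subsequence of dummy layers must begin with $D_1^-,D_2^-,\dots,D_{k-2}^-$, and that $D_{k-1}^+$ precedes $D_{k-2}^-$.

Assign to the pairs of an index and an arc the smallest distinct primes above $k!$. The *signature* $c$ of a block is the reciprocal of the prime assigned to its index and arc. Note that $c\asymp1$.

Let $\Lambda$ be an integer that is sufficiently large in terms of $k$ and $l$. Put $\Gamma=10Q$ and $\eta=\Lambda^{-\Gamma h}$. For a block in $R_q$, put $\gamma=\Lambda^{-2\Gamma-G}$, where $G=2Q$ if $q=0$ and $G=3Q$ otherwise.

**Tests.** Let $e_1,\dots,e_{k-1}$ be the unit row vectors of $\mathbb R^{k-1}$, and let $e_0=e_k=0$. A *pattern* is a sequence of vectors in $\mathbb R^{k-1}$, read as the rows of a matrix.

An *anchored* test has a pattern made of $h$ consecutive *parts*. It has one additional column, the *anchor*, which equals $s$ on part $s$ and has tolerance $1/\Lambda$. A part that is not specified consists of the single vector $0$.

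1. *Staircase test.* There are $k$ columns, each an expansion of $(1,\dots,h)$ with tolerance $1/\Lambda$. Column $1$ takes all its nonzero steps first, then column $2$, and so on.

2. *Slot tests*, anchored, one for each $s\in[h]$. Part $s$ is $(z_0,\dots,z_k)$, where $z_0=0$ and $z_p-z_{p-1}=\omega_{s,p}(e_p-e_{p-1})$. Here $\omega_{s,p}=1$ for $s<h$, and $\omega_{h,p}=(k!)^p$. The pattern columns have tolerance $\eta$.

3. *Ratio tests* $(s,s',c,\tau)$, anchored. Part $s$ is $(0,e_1,\dots,e_{k-1},0)$ and part $s'$ is $(0,ce_1,0)$. The pattern columns have tolerance $\tau$. For each block $(s,s+1,s+2)$ with arc $(u,v)$ and signature $c$, we include
$$(u,\,s,\,\Lambda^{-\Gamma(s-u)},\,\eta),\qquad(v,\,s+2,\,\Lambda^{-\Gamma(s+2-v)},\,\eta),\qquad(s,\,s+1,\,c,\,1/\Lambda).$$

4. *Link tests*, anchored, one for each block $(s,s+1,s+2)$ in a layer $R_q$. If $c$ is its signature, the three parts are
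$$(0,e_1,0),\qquad(0,\ ce_1+e_2,\ e_3,\dots,e_{k-1},\ 0),\qquad(0,\gamma e_1,0).$$
The first pattern column has tolerance $\eta$, and the others have tolerance $1/\Lambda$.

5. *Clause tests*, not anchored, one for each clause. Let $\theta_q$ be the threshold of its $q$-th literal, and let $c_q$ be the signature of index $q$ and the arc of that literal. The pattern is
$$(0,\ e_1,0,c_1e_1,0,\ e_2,0,c_2e_2,0,\ \dots,\ e_{k-1},0,c_{k-1}e_{k-1},0).$$
Column $q$ has tolerance $\Lambda^{-3Q-\theta_q}$.

All tolerances lie in $[\eta,1/\Lambda]$, and all entries are $O(1)$.

Each pattern contains $k-1$ *basic* vectors, which form a triangular matrix whose inverse has norm $O(1)$. In a clause test they are $e_1,\dots,e_{k-1}$. In an anchored test they are the first $k-1$ nonzero vectors.

### 6.3 Completeness

**Lemma 18.** For a yes-instance, some $B$ passes all tests with slack $O(1)$.

*Proof.* Let $\xi\in\{0,\dots,Q\}^r$ be satisfying. Set $t_u=\Lambda^{-\Gamma u-\xi_u}$ for $u\le r$. For a block $(s,s+1,s+2)$ with arc $(u,v)$ and signature $c$, set
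$$t_s=\Lambda^{-\Gamma s-\xi_u},\qquad t_{s+1}=\frac{c\,t_s}{1+\rho},\qquad t_{s+2}=\Lambda^{-\Gamma(s+2)-\xi_v}.$$
Here $\rho=0$ for a dummy block. For the other blocks, $\rho=\gamma t_s/t_{s+2}=\Lambda^{-G-(\xi_u-\xi_v)}\le1/\Lambda$. Finally, let $t_h=\eta\min_{s<h}t_s$. The entries $2s-1$ and $2s$ of $b_j$ are $s$ and $s+\omega_{s,j}t_s$.

The staircase test is passed by letting the curves climb one after another. In all other tests the curves move together, except where stated below. An anchor is then approximated by $b_k$ alone.

For the pattern, we give the curves weight vectors $w_1,\dots,w_k\in\mathbb R^{k-1}$ that sum to zero. When exactly the curves in a set $S$ have crossed slot $s<h$, the combination equals $t_s\sum_{j\in S}w_j$. In particular, it is zero when the curves are together. Except in slot test $h$, the weights are $O(1/\min_{s<h}t_s)$, so slot $h$ contributes an error of $O(\eta)$.

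- *Slot test.* Take $w_j=(e_j-e_{j-1})/t_s$, and let the curves cross slot $s$ in the order $1,\dots,k$.
- *Ratio test.* Do the same, and let curve $1$ cross slot $s'$ ahead of the others. This produces $(t_{s'}/t_s)e_1$.
- *Link test.* Choose the weights so that the prefix sums $w_1+\dots+w_p$ equal $e_1/t_s$ for $p=1$, $(ce_1+e_2)/t_{s+1}$ for $p=2$, and $e_p/t_{s+1}$ for $p\ge3$. At slot $s$, curve $1$ crosses ahead of the others. At slot $s+1$, the order is $\{1,2\},3,\dots,k$. At slot $s+2$, curve $2$ crosses ahead of the others, which produces
$$t_{s+2}w_2=\gamma e_1+(t_{s+2}/t_{s+1})e_2=\gamma e_1+O(1/\Lambda)e_2.$$
- *Clause test.* Let literal $p$ be true. In the $q$-th layer listed in (O1), take the block of the arc of literal $q$, and let $s_q$ be its first slot. Set $w_q=e_q/t_{s_q}$ for $q<k$. Curve $q$ crosses each of the slots $s_q$ and $s_q+1$ ahead of the others. This produces $e_q$ and $c_qe_q/(1+\rho)$. For $q\ne p$ we have $\rho=0$, and for $q=p$ we have $\rho\le\Lambda^{-3Q-\theta_p}$. ∎

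### 6.4 Soundness

Assume now that $B$ passes all tests with slack $\alpha=\sqrt\Lambda$, and fix a passing traversal for each test. Put $\delta=\alpha/\Lambda$ and $\eta'=\alpha\eta$. Since $\Lambda$ is large, $O(\delta)$ is smaller than any given positive constant that depends on $k$ and $l$.

We repeatedly use the following fact. Suppose that $YW=M_0Z+\mathrm{Err}$, where $W$ is square, $\|Z\|=O(1)$, $\|\mathrm{Err}\|=O(\delta)$, and some rows of $Z$ form a square matrix whose inverse has norm $O(1)$. Then $W$ is invertible, and for every $v\ne0$,
$$Yv=(M_0Z+\mathrm{Err})\mu\quad\text{for some }\mu\ne0\text{ with }\|\mu\|\asymp\|Yv\|.\tag{6}$$
Indeed, $M_0Z+\mathrm{Err}$ has a left inverse of norm $O(1)$, and we can take $\mu=W^{-1}v$.

We first recover the staircase.

**Lemma 19.** The base curves can be scaled so that each starts at exactly $1$ and is within $O(\delta)$ of an expansion of $(1,\dots,h)$. Call the integer nearest to an entry its *level*. In every test except the staircase test, all curves are on the same level at all times. In an anchored test, this level is the value of the anchor.

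*Proof.* For the staircase test and the anchored tests, (6) applies to $Y=(M_1b_1\mid\dots\mid M_kb_k)$. In particular $b_j\ne0$, and we scale it to $\|b_j\|=1$.

Slot test $1$ has $h+k$ rows. By (6), all but at most $h+k-1$ steps of $b_j$ are therefore $O(\delta)$. In the staircase test, $M_jb_j=M_0Z\mu+O(\delta)$, and $Z\mu$ has $h-1$ steps of size $\mu_q$ for every $q$. Since $2(h-1)>h+k-1$, all but one of the $\mu_q$ are $O(\delta)$. The remaining one has absolute value $\asymp1$. Rescaling gives the first claim.

In an anchored test, the first row shows that the anchor has coefficient $1+O(\delta)$ in the representation (6) of $M_jb_j$. So the level of $b_j$ equals the anchor whenever the pattern is $0$. Every part begins with $0$, and every part before part $h$ ends with $0$. Since levels never decrease, the level equals the anchor at all times.

In a clause test, let $y=M_jb_j-M_kb_k$. By (7) below, whose derivation uses only the first claim, and by (6), we have $y=M_0Z\mu+O(\delta)$. The entries of $y$ are within $O(\delta)$ of the level differences. These are integers that change by at most $1$ between consecutive times.

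The entries of $Z\mu$ are $0$, $\mu_q$ and $c_q\mu_q$, and each $\mu_q$ follows a $0$. Hence $\mu_q\in\{0,\pm1\}+O(\delta)$. Since $c_q\mu_q$ must also be close to an integer, $\mu_q=O(\delta)$. All level differences are therefore zero. ∎

From now on, for a test with a pattern, $Z$ denotes only the pattern, and $Y$ is the matrix with columns $M_jb_j-M_kb_k$ for $j<k$. The pattern starts at $0$ and all curves start at $1$. So the weights used for column $q$ sum to $O(\alpha\tau_q)$. We adjust the weight of $b_k$ to make the sum zero. Since $\|b_k\|=O(1)$, we obtain a square matrix $W$ with
$$YW=M_0Z+\mathrm{Err},\qquad\text{where column } q\text{ of }\mathrm{Err}\text{ is }O(\alpha\tau_q).\tag{7}$$

Each base curve has $h-1$ steps that change its level. We call its other $h$ steps *short*. The next lemma shows that the base curves agree to a precision far below the size of all short steps but the last. Let $\nu=\max_{i,j}\|b_i-b_j\|$.

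**Lemma 20.** Every base curve has exactly one short step on each level, and this step is nonzero. After renumbering the curves, let $t_s$ be the short step of $b_k$ on level $s$, and let $t_{\min}=\min_{s<h}|t_s|$. Then

(a) $0<\nu\lesssim\eta't_{\min}$, and

(b) for every nonzero $v\in\mathbb Z^{k-1}$ with $\|v\|\le(k-2)!$, the last entry of $\sum_{j<k}v_j(b_j-b_k)$ has absolute value $\gtrsim\nu$.

*Proof.* In slot test $s$, each of the $k$ transitions from $z_{p-1}$ to $z_p$ requires a short step on level $s$. There are only $kh$ short steps in total. Hence each level has exactly $k$ of them, and exactly one curve $j(p)$ moves in transition $p$, say by $u_p$.

Let $w_1,\dots,w_{k-1}$ be the rows of $W$, and let $w_k=-\sum_{j<k}w_j$. Then
$$u_pw_{j(p)}=\omega_{s,p}(e_p-e_{p-1})+O(\eta').$$
For $k\ge3$, no two of the vectors $e_p-e_{p-1}$ are parallel. So the curves $j(p)$ are distinct and $u_p\ne0$. This proves the first claim.

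Divide the last equation by $u_p$ and sum over $p$. The left-hand side becomes zero. Comparing coordinates shows that the numbers $\omega_{s,p}/u_p$ agree up to a factor $1+O(\eta')$. Renumber the curves so that $j(p)=p$ in slot test $h$. Then all short steps on level $s$ are $O(|t_s|)$, and the last step of $b_j$ is $(k!)^{j-k}t_h(1+O(\eta'))$.

Consider slot test $s$ again. By (6) and (7), the entries of $Y$ are $O(\eta'\|Y\|)$ at all times when the pattern is $0$. These times include all times outside level $s$ and the first time on level $s$. Hence $\|Y\|\lesssim|t_s|+\eta'\|Y\|$, and so $\|Y\|\lesssim|t_s|$.

At the first time on any level $s'$, all curves are at entry $2s'-1$. At the last time on it, they are all at entry $2s'$. If $s<h$, the pattern is $0$ at all these times, which gives $\nu\lesssim\eta'|t_s|$.

If $s=h$, the pattern is $0$ at all these times except the very last. So the curves agree up to $O(\eta'|t_h|)$ except in their last entries, and $\nu\asymp|t_h|>0$. This proves (a).

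For (b), put $v_k=-\sum_{j<k}v_j$. The entry in question is
$$t_h\Big(\sum_{j\le k}v_j(k!)^{j-k}+O(\eta')\Big).$$
The sum is nonzero because $|v_j|<k!$ for all $j$. ∎

We can now describe what an arbitrary traversal is able to produce. Let $\mathcal R$ be the finite set of fractions whose numerator and denominator have absolute value less than $k!$. In a ratio, link or clause test, fix for each pattern vector a time that is matched to it. The *level* of the vector is the common level of the curves at that time.

**Lemma 21.** In a ratio, link or clause test, let $z_1,\dots,z_{k-1}$ be the basic vectors, on levels $s_1,\dots,s_{k-1}$. Then all $s_p<h$. For every pattern vector $z$ on a level $s$, there are $\lambda_1,\dots,\lambda_{k-1}\in\mathcal R$ such that, in each coordinate $q$,
$$(z)_q=\sum_p\lambda_p\frac{t_s}{t_{s_p}}(z_p)_q+O(\alpha\tau_q).$$
If $s=h$, all $\lambda_p$ are $0$. In a ratio test, all $\lambda_p$ lie in $\{0,\pm1\}$.

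*Proof.* Consider a time on level $s<h$, and let $S$ be the set of curves that have taken their short step on this level. The corresponding row of $Y$ is $t_s\chi+O(\nu)$, where $\chi_j=[j\in S]-[k\in S]$. On level $h$ the row is $O(\nu)$, and we put $\chi=0$. Let $\chi^1,\dots,\chi^{k-1}$ be the vectors obtained for the basic vectors.

Suppose they are linearly dependent. By Cramer's rule, they are all orthogonal to some $v$ as in Lemma 20(b). Then $Yv$ is $O(\nu)$ at the times of the basic vectors, so the vector $\mu$ in (6) is $O(\nu)$. The pattern ends with $0$, so the last entry of $Yv$ is $O(\delta\nu)$. This contradicts Lemma 20(b).

The $\chi^p$ thus form a basis, and in particular $s_p<h$. By Lemma 20(a), the corresponding rows of $Y$ are $t_{s_p}(\chi^p+O(\eta'))$. Therefore (7) gives $\|W\|\lesssim1/t_{\min}$, and the terms $O(\nu)$ contribute only $O(\eta')$ to $YW$. With $\chi$ denoting the vector obtained for $z$, we get
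$$t_{s_p}\chi^pW\approx z_p,\qquad t_s\chi W\approx z,$$
where the errors are $O(\alpha\tau_q)$ in coordinate $q$.

By Cramer's rule, $\chi=\sum_p\lambda_p\chi^p$ with $\lambda_p\in\mathcal R$. The numbers $\lambda_pt_s/t_{s_p}$ express a vector of norm $O(1)$ in a small perturbation of the basis $z_1,\dots,z_{k-1}$. They are therefore $O(1)$, and the formula follows.

In a ratio test, the sets $S$ of the basic vectors are nested. By linear independence, they form a maximal chain of nonempty proper subsets of $[k]$. The coefficients of any set with respect to such a chain are differences of two values of its indicator function. They lie in $\{0,\pm1\}$. ∎

**Lemma 22.** The formula is not a no-instance.

*Proof.* Define real numbers $\xi_u$ by $|t_u|=\Lambda^{-\Gamma u-\xi_u}$ for $u\le r$.

*Ratio tests.* In a ratio test $(s,s',c,\tau)$ we have $\alpha\tau\lesssim\delta c$. So the first coordinate in Lemma 21 gives $|t_{s'}/t_s|=c+O(\alpha\tau)$. For a block $(s,s+1,s+2)$ with arc $(u,v)$ and signature $c$, it follows that
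$$|t_s|\asymp\Lambda^{-\Gamma s-\xi_u},\qquad|t_{s+2}|\asymp\Lambda^{-\Gamma(s+2)-\xi_v},\qquad|t_{s+1}|=\frac{c\,|t_s|}{1+\rho}\quad\text{with }\rho=O(\delta).\tag{8}$$

*Link tests.* Apply Lemma 21 to the first coordinate of $z=\gamma e_1$:
$$\gamma=\lambda_1\frac{t_{s+2}}{t_s}+\lambda_2\,c\,\frac{t_{s+2}}{t_{s+1}}+O(\eta').$$
Since $\eta'\le\delta\gamma$, we obtain, for a suitable sign,
$$\Lambda^{-G-(\xi_u-\xi_v)}\asymp\gamma\,\Big|\frac{t_s}{t_{s+2}}\Big|\asymp\big|\lambda_1\pm\lambda_2(1+\rho)\big|.\tag{9}$$

The right-hand side is $O(1)$. The blocks of $R_0$ therefore give $\xi_u-\xi_v\ge-2Q-1$ for every arc. Through the arcs at variable $1$, any two variables differ by at most $4Q+2\le\Gamma-1$. By (8), this separates the scales:

$(*)$ If $s<s'<h$ and $|t_s|\asymp|t_{s'}|$, then $s$ and $s'$ are the first two slots of a block.

Now consider a block in $R_q$ with $q\ge1$. The left-hand side of (9) is at most $\Lambda^{-Q+1}\le1/\Lambda$. Since $\mathcal R$ is finite and $\rho=O(\delta)$, this forces $\lambda_1\pm\lambda_2=0$. Hence
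$$\Lambda^{-3Q-(\xi_u-\xi_v)}\lesssim|\rho|.\tag{10}$$

*Clause tests.* Let $s\le s'$ be the levels of $e_q$ and $c_qe_q$. Lemma 21 gives
$$c_q=\lambda\,t_{s'}/t_s+O(\alpha\tau_q)\qquad\text{for some }\lambda\in\mathcal R.$$
Thus $\lambda\ne0$, $s'<h$ and $|t_s|\asymp|t_{s'}|$. We cannot have $s=s'$, because $c_q\notin\mathcal R$. By $(*)$, $s$ and $s'$ are the first two slots of a block. If $c$ is its signature, then
$$c_q=\frac{|\lambda|\,c}{1+\rho}+O(\alpha\tau_q).$$

The numbers $c_q$, $c$ and $\lambda$ come from finite sets that do not depend on $\Lambda$, so $c_q=|\lambda|c$ exactly. The quotient of two distinct primes above $k!$ is not in $\mathcal R$. Therefore $c=c_q$ and $|\rho|\lesssim\alpha\tau_q$. In particular, the block has index $q$ and belongs to the arc $(u,v)$ of the $q$-th literal.

Since levels never decrease, the blocks found for $q=1,\dots,k-1$ appear in this order. By (O2), one of them lies in a layer $R_q$. For this block, (10) gives
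$$\Lambda^{-3Q-(\xi_u-\xi_v)}\lesssim\sqrt\Lambda\cdot\Lambda^{-3Q-\theta_q}.$$
Hence $\xi_u-\xi_v\ge\theta_q-1$. So $\xi$ satisfies every clause with the relaxed thresholds. ∎

### 6.5 The lower bound

We use three known facts. First, 2-CSP is W[1]-hard with respect to the number of constraints, as it contains the clique problem. Second, under ETH it has no algorithm with running time $f(r')|\Sigma|^{o(r')}$, where $\Sigma$ is the alphabet [5]. Third, under ETH it has no algorithm with running time $f(E)|\Sigma|^{o(E/\log E)}$ [16]; see also [15].

**Theorem 23.** Fix $k\ge3$ and $\zeta\in(0,1)$. Approximating the Fréchet decomposition problem within a factor of $2^{N^{1-\zeta}}$ is W[1]-hard with respect to $l$. Under ETH, it cannot be done in time $f(l)N^{o(l/\log l)}$. If $k\ge5$, then under ETH it cannot be done in time $f(l)N^{o(l)}$.

*Proof.* Apply Lemma 15 and construct the tests. Let $P$ consist of the curves from Lemma 17 and the alternating curve from Section 3. For a yes-instance, Lemma 18 gives $1\le\mathrm{opt}\lesssim n$. For a no-instance, Lemma 22 shows that no solution passes all tests with slack $\sqrt\Lambda$. By Lemma 17, we then have $\mathrm{opt}\gtrsim\sqrt\Lambda$.

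Let $\Lambda=2^\beta$. There is a number $U=f(l)|\Sigma|^{O(1)}$, independent of $\beta$, such that $n\le U$ and $N\le U\beta$. We may assume that $U$ also exceeds all constants hidden in this section. Take $\beta=(10U)^{\lceil1/\zeta\rceil}$. Then $N^{1-\zeta}\le\beta/10$, whereas the two cases differ by a factor of at least $2^{\beta/2}/U^3>2^{\beta/10}$.

The cost of a given solution can be computed in polynomial time for fixed $k$ [8]. An approximation algorithm would therefore decide the 2-CSP instance. The reduction takes time $f(l)|\Sigma|^{O(1)}$, with an exponent that depends only on $\zeta$. For fixed $k$, the length $l$ is linear in $E$, and for $k\ge5$ it can be made linear in $r'$. The three claims follow. ∎

The reduction is deterministic. It also rules out randomized algorithms under the randomized versions of the two hypotheses.

## A Missing Proofs of Section 4

*Proof of Lemma 6.* If $\Delta_x=0$, then $x$ has at most $L$ distinct values. Otherwise, round its entries to multiples of $\varepsilon\Delta_x$. Every entry is within $\Delta_x$ of an entry of $\tilde x$, so $O(L/\varepsilon)$ distinct values remain. By (1), $d(x,B)$ changes by at most $\varepsilon\,d(x,B)$.

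Consider sequences of $L$ intervals $[u_i,v_i]$ whose endpoints are values of the rounded curve $x$. Call such a sequence *admissible* if some traversal of $x$ and a curve of complexity $L$ matches only values from $[u_i,v_i]$ to index $i$, for every $i$. There is a bounded number of sequences, and admissibility is decided by the usual dynamic program. For $y\in\mathbb R^L$,
$$d_F(x,y)=\min_{\text{admissible}}\ \max_i\ \max\{v_i-y_i,\ y_i-u_i\}.$$
To obtain $d(x,B)$, it suffices to minimize over $y=\sum_jw_jM_jb_j$ with $M_j\in\mathcal M^L_l$. So $d(x,B)$ is the minimum of a bounded number of linear programs in $w$. Eliminating the quantifier over $w$ gives the formula. ∎

## B Missing Proofs of Section 5

*Proof of Lemma 10.* Discard the seminorms in $\mathcal G$ that vanish identically. Repeat the argument of Lemma 7 with $S=P$ and $\Omega=\mathbb R^{2l}$, adding the polynomials $g(a)^2$ and $g(b)^2$ for all $g\in\mathcal G$. It shows that there exists a rational $B^*=(a^*,b^*)$ of polynomial bit size with $\varphi(B^*)\le(1+\varepsilon)^2\Delta$, at which none of these polynomials vanishes. Hence all values $g(a^*)$ and $g(b^*)$ lie in $[2^{-\beta},2^\beta]$ for a known polynomial $\beta$.

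We construct regions for $a^*$. The regions for $b^*$ are constructed in the same way, and we output all products.

Define the norm $G(z)=\max_{g\in\mathcal G}g(z)/g(a^*)$. We claim that three terms of the maximum approximate it up to a bounded factor.

Let $g_1$ minimize $g(a^*)$, and let it be defined by $M,X,X'$. The subspace $U=\{z: Mz\perp X,X'\}$ has codimension at most $2$, and $g_1(z)\ge\|z\|_2$ on $U$. Every $g\in\mathcal G$ satisfies $g(z)\le L\|z\|_2$. Therefore $G\le L\,g_1/g_1(a^*)$ on $U$.

Now suppose that $G\le E$ on a proper subspace $U$, for some seminorm $E$. Let $z_0$ minimize $E$ on a coset of $U$ other than $U$, and let $g$ attain the maximum in $G(z_0)$. Consider $z=\lambda z_0+u$ with $u\in U$. We have $E(\lambda z_0)\le E(z)$, and so $G(u)\le E(u)\le2E(z)$. Hence
$$G(z)\le\frac{g(\lambda z_0)}{g(a^*)}+G(u)\le\frac{g(z)}{g(a^*)}+2G(u)\le\frac{g(z)}{g(a^*)}+4E(z).$$
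One further seminorm thus extends the bound by one dimension. Doing this at most twice proves the claim.

We guess the three seminorms $g_i$, and powers of two $\eta_i$ within a factor $2$ of $g_i(a^*)$. There are $O((|\mathcal G|\beta)^3)$ guesses. For the correct guess, $\sum_ig_i^2/\eta_i^2$ is a positive definite rational quadratic form that is within a bounded factor of $G^2$. Diagonalize it over $\mathbb Q$ and round the square roots of the diagonal entries to powers of two. This gives an invertible rational matrix $R$ with
$$K^{-1}\|Rz\|_\infty\le G(z)\le K\|Rz\|_\infty$$
for a known bounded $K$. Guesses whose form is singular are skipped.

Cover $[-K,K]^l$ by a bounded number of open cubes of side length $1/(2K)$, and take their preimages under $R$. Since $G(a^*)=1$, one of them contains $a^*$. Every point $a$ in it satisfies $G(a-a^*)\le1/2$. Therefore $g(a)/g(a^*)\in[1/2,3/2]$ for all $g\in\mathcal G$, which gives stability. ∎

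*Proof of Lemma 12.* The procedure fails if $\sum_x\Delta_x>\Delta$. By (1), this does not happen for a good budget. Write $F_x=F(X_x,\cdot)$, and let $\Theta$ be the set of numbers $2^i\varepsilon\Delta/n\le\Delta$ with $i\ge0$.

For each $\theta\in\Theta$, we compute numbers $s_x^\theta$ with sum at most $f(l)\log2n$ that satisfy the following on $\Omega$:

$(**)$ If $F_x(B)>C\theta$, then at least $1/s_x^\theta$ curves $x'\in P$ have $F_{x'}(B)>\theta$.

We remove curves in rounds. Suppose that $n'\ge2H^2$ curves remain. Choose a prime $\pi$ with $n'/(2H)\le\pi\le n'/H$, and identify $H\pi$ of the remaining curves with $[H]\times\mathbb F_\pi$. Consider the $\pi^2$ tuples $\{(i,u+iv):i\in[H]\}$ with $u,v\in\mathbb F_\pi$. Each of these curves lies in $\pi$ tuples, and two tuples share at most one curve.

For every tuple, find a member that is dominated in the sense of Lemma 11. This is a first-order condition of bounded size. If there is none, the procedure fails, which cannot happen when $\Omega$ is stable.

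At least $\pi/2$ curves are dominated in at least $\pi/(2H)$ tuples. Otherwise the number of tuples would be less than $\frac\pi2\cdot\pi+H\pi\cdot\frac{\pi}{2H}=\pi^2$. Remove $\lceil\pi/2\rceil$ such curves and give them the value $s_x^\theta=2H/\pi$.

If $F_x(B)>C\theta$, then each tuple in which $x$ is dominated contains another curve $x'$ with $F_{x'}(B)>\theta$. These curves are distinct, so $(**)$ holds. A round adds at most $2H$ to the sum and removes at least $n'/(4H)$ curves. When fewer than $2H^2$ curves remain, give them the value $1$.

Now let $B\in\Omega$ and suppose that $F_x(B)>C\varepsilon\Delta/n$. Take the largest $\theta\in\Theta$ with $F_x(B)>C\theta$. Then $\min\{F_x(B),2\Delta\}\le4C\theta$. By (1) and (2), every $x'$ with $F_{x'}(B)>\theta$ has $\varphi_{x'}(B)\ge\theta/(2L)$. So $(**)$ gives
$$\min\{F_x(B),2\Delta\}\le8CL\,s_x^\theta\,\varphi(B).$$
In all cases we have $\varphi_x(B)\le\Delta_x+\min\{F_x(B),2\Delta\}+\varepsilon\Delta/n$ and $\varphi(B)\ge\varepsilon\Delta$. We can therefore return
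$$s_x=\frac{\Delta_x}{\varepsilon\Delta}+\frac{C+1}{n}+8CL\sum_{\theta\in\Theta}s_x^\theta.$$
The bound on the sum follows from $|\Theta|=O(\log(2n/\varepsilon))$. ∎

*Proof of Theorem 14.* A word is a *shuffle square* if it can be split into two equal subsequences. Recognizing shuffle squares is NP-hard over a fixed alphabet [4].

Given a word of length $2r$, concatenate five copies of it over disjoint alphabets. Identify the letters with distinct primes, all at most a constant $K$. Let $x$ be the curve that starts at $0$ and has these $10r$ primes as its steps. Let $x'=(0,1,0)$, $P=\{x,x'\}$ and $l=5r+1$.

If the word is a shuffle square, so is the concatenation. Let $a=b$ start at $0$ and have one of the two equal subsequences as its steps. Then $x$ is a sum of expansions of $a$ and $b$. We obtain $x'$ with opposite weights, by letting $a$ take its first step before $b$ and moving the two curves together afterwards. The cost is $0$.

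Conversely, suppose that $d(x,B)$ and $d(x',B)$ are at most $\delta$, where $\delta$ is sufficiently small in terms of $K$. Each of the $10r$ steps of $x$ requires a step of $a$ or $b$, and these curves have $10r$ steps in total. After scaling $a$ and $b$ by their weights, their steps are therefore within $2\delta$ of two complementary subsequences $A$ and $A'$ of the concatenation, each of length $5r$.

Let $wMa-w'M'b$ be within $\delta$ of an expansion of $x'$. By symmetry, assume $|w|\ge|w'|$. Since $x'$ has a step of size $1$, we have $|w|\ge1/(3K)$. Apart from two transitions, the combination changes by at most $2\delta$ at a time. Hence at least $5r-2$ steps of $a$ are taken simultaneously with a step of $b$, and their letters satisfy $A_i/A'_j=w'/w+O(K\delta)$.

Distinct quotients of letters differ by at least $1/K^2$, so all these quotients are equal. If their value were not $1$, all these letters $A_i$ would be the same prime. But no prime occurs more than $2r<5r-2$ times. Thus $A$ and $A'$ have a common subsequence that omits at most two letters of each. One of the five copies contains no omitted letter, so the word is a shuffle square.

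For the last claim, multiply both curves by $2^\beta$, where $\beta$ is a sufficiently large polynomial in $r$, and add the alternating curve from Section 3. Then $N=O(r\beta)$, and $\mathrm{opt}$ is either $1$ or at least $\delta2^\beta>2^{N^{1-\zeta}}$. The cost of a returned solution is computable in polynomial time [8], so an approximation algorithm would distinguish the two cases. ∎
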